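\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Gtwo}{\mathbf{G}_2}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\title[Cohomogeneity one rational spheres]{Cohomogeneity one rational spheres with arbitrary fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify cohomogeneity one actions on closed manifolds with the rational cohomology of a sphere, with no assumption on the fundamental group. If some isotropy group has maximal rank, then a canonical blow-up of the manifold is finitely covered by a homogeneous linear sphere bundle. Otherwise the identity components of the isotropy groups belong to one of $22$ families, and an explicit condition on the remaining components decides whether the manifold is a rational sphere. All $22$ families occur, and eight of them have no simply connected member.
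\end{abstract}

\maketitle

\section{Introduction}

An action of a compact Lie group has cohomogeneity one if its orbit space is one-dimensional. Such actions are a standard source of metrics with special curvature, and many of the most interesting examples have the rational cohomology of a sphere. This is true, for instance, of the candidates $P_k$ for positive curvature found by Grove, Wilking and Ziller \cite{GWZ}. We call a closed $n$-manifold a \emph{rational sphere} if it has the rational cohomology of $S^n$. We do \emph{not} require it to be simply connected.

Cohomogeneity one actions were studied on standard spheres by Wang \cite{Wang}, and were classified on homotopy spheres by Straume \cite{Straume} and on $\Z/2$-homology spheres by Asoh \cite{Asoh}. Simply connected rational spheres were treated by DeVito and Kennard \cite{DK} in even dimensions and by DeVito \cite{DeVito} in odd dimensions. DeVito's list consists of the linear actions, Brieskorn varieties, the Wu manifold, two spaces $\Gtwo/SU(2)$, and a four-parameter family of $7$-manifolds.

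In this paper we remove the hypothesis on the fundamental group. This cannot be done by passing to the universal cover, which need not be a rational sphere. The simplest example is $\R P^3\#\R P^3$ with its $SO(3)$-action. We will also meet a rational $19$-sphere with an action of $Sp(3)$, with fundamental group $\Z/4$ and no exceptional orbits, whose universal cover is not a rational sphere.

An action with orbit space an interval is described by a group diagram $H\subseteq K^\pm\subseteq G$ with $K^\pm/H\cong S^{\ell_\pm}$. Here $\ell_\pm=0$ is allowed. The action is \emph{irreducible} if no proper closed connected normal subgroup of $G$ has the same orbits; every action has the same orbits as an irreducible one. For a compact group $K$ we write $K^0$ for its identity component, $T_K$ for a maximal torus, and $W(K)=N_K(T_K)/Z_K(T_K)$.

\begin{theorem}\label{thm:main}
Let a compact connected Lie group $G$ act irreducibly with cohomogeneity one on a closed connected manifold $M^n$, $n\geq 2$. Then $M$ is a rational sphere if and only if $M$ is orientable, $M/G$ is an interval, and one of the following holds.
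\begin{enumerate}
\item $n$ is odd, $H$ has maximal rank, and, with respect to the torus $T_H$, the groups $W(K^-)$ and $W(K^+)$ generate $W(G)$.
\item $n$ is even and $\chi(G/K^-)+\chi(G/K^+)=2$.
\item $n$ is odd, $H$ has corank two, the groups $G$, $(K^\pm)^0$, $H^0$ are as in a row of Table \ref{tab:odd} or Table \ref{tab:even}, and each $K\in\{K^-,K^+\}$ of corank one satisfies
\begin{equation}\tag{W}\label{W}
W(K)=N_G(T_K)/Z_G(T_K).
\end{equation}
\end{enumerate}
Every row of the two tables is realized by a rational sphere.
\end{theorem}

Orientability is also a condition on the diagram; see Lemma \ref{lem:orient}. The tables are read up to exchanging $K^\pm$, finite covers and automorphisms of $G$, and conjugation of each subgroup. The torus $T_K$ is the identity component of the kernel of the linear form $\lambda$ listed for $K$. The $x_i$ and $y_i$ are the usual coordinates for classical groups, $\pm y$ and $\pm y'$ are the weights of $\C^2$ for factors $SU(2)$, and $z$ is the coordinate of a central circle. The parameters $a,b$ are non-zero rational numbers. In Table \ref{tab:even}, the semisimple part of $(K^-)^0$ is generated by the root subgroups orthogonal to $\lambda$ and, in rows 15 and 16, a diagonal subgroup $\Delta$. There $K^+$ may be any group for which $K^+/H$ is an even-dimensional sphere; the last column lists the only values that $\ell_+$ can then take.

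\begin{table}[ht]
\small
\begin{tabular}{c|c|c|c|c|c}
 & $G_i$ & $L_i$ & $J_i$ & $\nu_i$ & \\ \hline
(a) & $S^1$ & $S^1$ & $\{1\}$ & $z$ & \\
(b) & $SU(k)$ & $SU(k)$ & $SU(k-1)$ & $x_1$ & $k\geq3$\\
(c) & $Sp(k)$ & $Sp(k)$ & $Sp(k-1)$ & $x_1$ & $k\geq1$\\
(d) & $Spin(2k+1)$ & $Spin(2k)$ & $Spin(2k-1)^0$ & $x_1$ & $k\geq1$\\
(e) & $\Gtwo$ & $SU(3)$ & $SU(2)$ & a short root & \\
(f) & $Spin(2k)$ & $Spin(2k)$ & $Spin(2k-1)$ & $x_1$ & $k\geq3$\\
(g) & $Spin(7)$ & $Spin(7)$ & $\Gtwo$ & $x_1+x_2+x_3$ & \\
(h) & $Spin(9)$ & $Spin(9)$ & $Spin(7)$ & $x_1+\dots+x_4$ &
\end{tabular}
\medskip
\caption{Triples used in Table \ref{tab:odd}. The torus of $J_i$ is $(\ker\nu_i)^0$.}\label{tab:triples}
\end{table}

\begin{table}[ht]
\footnotesize\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|c|c|c|c|c|c|c}
 & $G$ & $(K^-)^0$ & $(K^+)^0$ & $H^0$ & $\lambda_-$ & $\lambda_+$ & Notes\\ \hline
1 & $G_1\times G_2$ & $J_1\times L_2$ & $L_1\times J_2$ & $J_1\times J_2$ & $\nu_1$ & $\nu_2$ & any two triples\\
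2 & $G_1\times S^1$ & $J_1\cdot S^1$ & $L_1$ & $J_1$ & $\nu_1+az$ & $z$ & (b)--(e)\\
3 & $G_1\times SU(2)$ & $J_1\cdot S^1$ & $L_1$ & $J_1$ & $\nu_1+ay$ & $y$ & (c)--(e)\\
4 & $Sp(k)\times SU(2)$ & $Sp(k-1)\times\Delta Sp(1)$ & $Sp(k)$ & $Sp(k-1)$ & $x_1+y$ & $y$ & $k\geq1$\\
5 & $SU(2)^2$ & $S^1$ & $S^1$ & $\{1\}$ & $y+ay'$ & $y+by'$ & $|a|\neq|b|$\\
6 & $SU(4)$ & $SU(3)$ & $Sp(2)$ & $SU(2)$ & $x_1$ & $x_1+x_2$ & $n=13$\\
7 & $Spin(8)$ & $Spin(7)$ & $Spin(7)$ & $\Gtwo$ & $x_1$ & $\sum x_i$ & $n=15$\\
8 & $Spin(7)$ & $Spin(5)$ & $SU(3)$ & $SU(2)$ & $x_1$ & $\sum x_i$ & $n=19$\\
9 & $Sp(3)$ & $Sp(1)^2$ & $SU(3)$ & $SU(2)$ & $x_1$ & $\sum x_i$ & $n=19$
\end{tabular}
\medskip
\caption{Both $\ell_\pm$ odd.}\label{tab:odd}
\end{table}

\begin{table}[ht]
\scriptsize\setlength{\tabcolsep}{2.5pt}
\begin{tabular}{c|c|c|c|c|c|c}
 & $G$ & $\lambda$ & $(K^-)^0$ & $H^0$ & $n$ & $\ell_+$\\ \hline
10 & $Spin(2k)\times S^1$, $k\geq3$ & $x_1+az$ & $Spin(2k-2)\cdot S^1$ & $Spin(2k-2)$ & $4k-1$ & $0,2k-2$\\
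11 & $SU(2)^2\times S^1$ & $y+ay'+bz$ & $T^2$ & $S^1$ & $7$ & $0,2$\\
12 & $Spin(7)\times S^1$ & $\sum x_i+az$ & $SU(3)\cdot S^1$ & $SU(3)$ & $15$ & $0,6$\\
13 & $Sp(3)\times S^1$ & $\sum x_i+az$ & $SU(3)\cdot S^1$ & $SU(3)$ & $15$ & $0$\\
14 & $SU(k)\times SU(2)$, $k\geq3$ & $x_1+ay$ & $SU(k-1)\cdot S^1$ & $SU(k-2)\cdot S^1$ & $4k-1$ & $0,2$\\
15 & $SU(3)\times SU(2)$ & $x_1-x_2+2y$ & $\Delta SU(2)\cdot S^1$ & $S^1$ & $11$ & $0,2$\\
16 & $Sp(k)\times Sp(2)$, $k\geq2$ & $x_1+y_1$ & $Sp(k-1)\cdot\Delta Sp(1)\cdot Sp(1)$ & $Sp(k-2)\cdot Sp(1)^2$ & $8k-1$ & $0,4$\\
17 & $Sp(k)\times SU(2)^2$, $k\geq2$ & $x_1+ay+by'$ & $Sp(k-1)\cdot T^2$ & $Sp(k-2)\cdot T^2$ & $8k-1$ & $0,2$\\
18 & $Sp(2)\times SU(2)^2$ & $x_1+x_2+ay+by'$ & $SU(2)\cdot T^2$ & $T^2$ & $15$ & $0,2$\\
19 & $Spin(9)\times SU(2)$ & $\sum x_i+ay$ & $SU(4)\cdot S^1$ & $SU(3)\cdot S^1$ & $31$ & $0,2,6$\\
20 & $Sp(4)\times SU(2)$ & $\sum x_i+ay$ & $SU(4)\cdot S^1$ & $SU(3)\cdot S^1$ & $31$ & $0,2$\\
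21 & $SU(5)$ & $x_1+x_2$ & $SU(2)\times SU(3)$ & $SU(2)^2$ & $19$ & $0,4$\\
22 & $Spin(10)$ & $\sum x_i$ & $SU(5)$ & $SU(4)$ & $31$ & $0,6$
\end{tabular}
\medskip
\caption{$\ell_-$ odd and $\ell_+$ even.}\label{tab:even}
\end{table}

The criteria in Cases (1) and (2) follow quickly from work of Goertsches and Mare \cite{GM}. What we add in these cases is a description of the manifolds. Let $M^\flat$ be the real blow-up of $M$ along its singular orbits of odd codimension, and let $T$ be a maximal torus of $G$.

\begin{theorem}\label{thm:maxrank}
Let $M$ be a rational sphere as in Case (1) or (2). Then $M^\flat$ is a rational sphere, and it has a finite cover equivariantly diffeomorphic to $G\times_L S(U)$. Here $L\supseteq T$ is a connected subgroup normalized by $N_G(T)$, and $U$ is one of the following $L$-modules:
\begin{enumerate}
\item the trivial module $\R^2$, if $n$ is odd;
\item $V\oplus\R$ with $L$ transitive on $S(V)$, or the irreducible module $\R^5$ of a factor $SU(2)$ of $G$ contained in $L$, if $n$ is even.
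\end{enumerate}
Conversely, if $N\supseteq N_G(T)$ is closed and $U$ is an $N$-module with $\dim U\geq2$, then $G\times_NS(U)$ is a rational sphere whenever it is orientable.
\end{theorem}

In each simple factor of $G$, the group $L$ is the maximal torus, the subgroup defined by the long roots, or the whole factor.

Regarding Case (3), the non-linear examples of \cite{DeVito} appear as follows. The Brieskorn varieties lie in rows 2 and 10--12, the Wu manifold in row 2, the $7$-manifolds in row 5, and the spaces $\Gtwo/SU(2)$ in rows 14 and 15. Comparison with \cite{DeVito} shows that rows 3, 8, 9, 13 and 17--20 have no simply connected member. Theorem \ref{thm:main} decides for every group diagram whether it defines a rational sphere. We do not enumerate the finite groups $H/H^0$, determine exactly which parameters $a,b$ occur, or identify diffeomorphism types.

The proof in \cite{DeVito} rests on the rational homotopy theory of Grove and Halperin \cite{GH}. Our proof of the classification uses neither this nor the earlier classifications. Its main tool is Borel's formula, organized as in W.-Y. Hsiang's geometric weight systems \cite{Hsiang}, a method which Straume \cite{Straume} applied to homotopy spheres. We also use the theorem of \cite{GM} that equivariant cohomology is Cohen--Macaulay in cohomogeneity one; the ring itself was computed in \cite{CGHM}. For homogeneous spaces with connected isotropy of corank one, the group on the right side of \eqref{W} plays a related role in work of Carlson and He \cite{CH}.

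Here is an outline. Section \ref{sec:prelim} collects background, and Section \ref{sec:maxrank} treats Cases (1) and (2). In Section \ref{sec:weights} we attach to an action without $T$-fixed points a finite set of lines in $\ft^*$, consisting of one or two Weyl group orbits, and study the planes spanned by these lines. Sections \ref{sec:odd} and \ref{sec:even} derive Tables \ref{tab:odd} and \ref{tab:even}. Section \ref{sec:converse} proves the converse and constructs the examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cohomogeneity one manifolds}

If $M$ is a rational sphere of dimension at least two, then $b_1(M)=0$, so $M/G$ is an interval. By \cite{Mostert}, $M$ is then the union of two disk bundles $G\times_{K^\pm}D(V_\pm)$, where $K^\pm$ acts transitively on the sphere $S(V_\pm)=S^{\ell_\pm}$ with isotropy group $H$. Conversely, every such diagram defines a manifold. Conjugating $K^+$ by an element of $N_G(H)^0$ does not change the $G$-manifold \cite{GWZ}. An orbit with $\ell_\pm=0$ is called exceptional.

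\begin{convention}
\leavevmode
\begin{itemize}
\item $G$ is a product of simply connected simple groups $G_i$ and a torus. We write $T$ for a maximal torus, $W=W(G)$, and $SU(2)_\alpha$ and $s_\alpha$ for the subgroup and the reflection belonging to a root $\alpha$.
\item The action is irreducible. Thus $H^0$ lies in the semisimple part of $G$ and projects onto no $G_i$, and the kernel of the action is finite.
\item We identify $\ft$ with $\ft^*$ using an invariant inner product, and often use one symbol for a line and for a vector spanning it.
\item Cohomology has rational coefficients, and $Pin(2)=S^1\cup jS^1\subseteq SU(2)$.
\end{itemize}
\end{convention}

\begin{lemma}\label{lem:orient}
$M$ is orientable if and only if $H$ preserves the orientation of $\fh$ and, whenever $\ell_\pm=0$, the elements of $K^\pm\setminus H$ reverse it. In particular, if $H$ is finite and there is an exceptional orbit, then $M$ is not orientable.
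\end{lemma}

\begin{proof}
Orbits of codimension at least two do not affect orientability. Since $G$ is connected, an element normalizing $\fh$ has the same determinant on $\fh$ as on $\fg/\fh$. Apply this to $G/H$ and to $G\times_{K^\pm}\R$.
\end{proof}

We will use two covers. If $K^+=H\cup\sigma H$, then the diagram $H\subseteq K^-,\sigma K^-\sigma^{-1}$ defines a double cover of $M$. If both $\ell_\pm\geq1$, let $H_1$ be generated by the groups $H\cap(K^\pm)^0$. Then $H_1\subseteq H_1(K^\pm)^0$ defines a finite cover, which we call the \emph{reduced cover}.

If $\ell_\pm$ is even and positive, blowing up $G/K^\pm$ replaces $K^\pm$ by the stabilizer $K^\flat$ of a line in $V_\pm$, which contains $H$ with index two. The fiber $\R P^{\ell_\pm}$ of $G/K^\flat\to G/K^\pm$ is rationally acyclic. By Mayer--Vietoris, $H^*(M^\flat)\cong H^*(M)$.

\subsection{Transitive actions on spheres}

Suppose $K^0$ acts transitively on the unit sphere of an even-dimensional module $V$. Let $f$ be the number of lines spanned by weights of $V$. The image of $K^0$ is one of the following \cite[7.13]{Besse}, where $k\geq3$ for $SU(k)$.
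\[
\small
\begin{array}{c|cccccccc}
 & SO(2k) & U(k) & SU(k) & Sp(k) & Sp(k)U(1) & Sp(k)Sp(1) & Spin(7) & Spin(9)\\ \hline
f & k&k&k&k&2k&2k&4&8\\
\text{rank} & k&k&k-1&k&k+1&k+1&3&4
\end{array}
\]
We read off the following facts. Zero is not a weight, and the torus of an isotropy group is the identity component of the kernel of a weight. The weight lines are permuted transitively by the Weyl group of any normal subgroup that is transitive on the sphere. They are root lines only for $Sp(k)$. Finally, if $K$ has rank $\rho$, then
\begin{equation}\label{eq:f}
f\leq\max(\rho+1,\,2\rho-2)\quad\text{or}\quad f=8.
\end{equation}

\begin{lemma}\label{lem:irred}
Let $K=K^\pm$ with $\ell_\pm$ odd, and suppose $K^0$ projects onto a simple factor $G_i$. Write $K^0=A\cdot B$, where $A$ is the simple factor mapping onto $G_i$ and $B$ is the complementary normal subgroup. Then $A$ is transitive on $S(V_\pm)$ and $B$ is not. If $G_i=SU(2)$, then $f\leq2$.
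\end{lemma}

\begin{proof}
The group $B$ projects trivially to $G_i$. If it were transitive, $H^0$ would project onto $G_i$. By the list above, one of $A$ and $B$ is transitive.
\end{proof}

\begin{lemma}\label{lem:triples}
Let $G'$ be semisimple, let $L\subsetneq G'$ be connected of maximal rank, and let $L$ be transitive on the sphere of an even-dimensional module $V$. Suppose that the weight lines of $V$ form one $W(G')$-orbit and span $(\ft')^*$, and that every root of $G'$ is a root of $L$ or lies on a weight line. Then $(G',L)$ is as in (d) or (e) of Table \ref{tab:triples}.
\end{lemma}

\begin{proof}
The weight lines are the orbit of a root $\alpha$ that is not a root of $L$. They span, so $G'$ is simple. They form a single $W(L)$-orbit, so none is a root line of $L$. Hence the roots of $L$ are exactly those whose length differs from that of $\alpha$. If $G'$ is simply laced, then $L$ is a torus and there is only one root line, so $G'=SU(2)$. Otherwise $L$ is defined by the long roots, since the short roots do not form a closed subsystem. Its Weyl group is transitive on the short root lines in types $B_k$ and $\Gtwo$, but not in types $C_k$ with $k\geq3$ or $F_4$.
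\end{proof}

\subsection{Torus actions}

We need the following results of Borel \cite{Borel}; see also \cite{Hsiang}. Let a torus $T$ act smoothly on a rational sphere $M^n$. For each subtorus $S$, the fixed set $M^S$ is empty or is a rational sphere of even codimension, possibly $S^0$. Setting $\dim\emptyset=-1$, we have \emph{Borel's formula}
\[
n-\dim M^T=\sum_S\big(\dim M^S-\dim M^T\big),
\]
where $S$ runs through the subtori of corank one.

The set $M^S$ meets each $G$-orbit in finitely many orbits of the connected group $Z_G(S)$. So $Z_G(S)$ acts on $M^S$ with cohomogeneity one if $S$ is conjugate into $H$, and with finitely many orbits otherwise.

\begin{theorem}[Goertsches--Mare \cite{GM}]\label{thm:GM}
For a cohomogeneity one action on a closed connected manifold, $H_G^*(M)$ is a Cohen--Macaulay $H^*(BG)$-module whose dimension is the largest rank of an isotropy group. If $M^T\neq\emptyset$, then $\dim H^*(M)=\dim H^*(M^T)$. If $\ell_-$ is odd, then $H_G^*(M)$ embeds in $H^*(BK^-)\oplus H^*(BK^+)$.
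\end{theorem}

\section{Cases (1) and (2) of Theorem \ref{thm:main}}\label{sec:maxrank}

In this section we assume $M^T\neq\emptyset$. This is automatic for a rational sphere of even dimension.

By Theorem \ref{thm:GM}, $M$ is a rational sphere if and only if it is orientable and $M^T$ has total Betti number two. Suppose $M$ is orientable. If $n$ is even, then $M^T$ is finite, with $\chi(G/K^-)+\chi(G/K^+)$ points. If $n$ is odd, then $M^T$ is one-dimensional, so $H$ has maximal rank. In that case $M^T$ is the union of circles given by the graph with edge set $W/W(H)$ and vertex set $W/W(K^-)\sqcup W/W(K^+)$. This graph is connected if and only if the groups $W(K^\pm)$ generate $W$. This proves Theorem \ref{thm:main} when $M^T\neq\emptyset$.

The next lemma contains the converse in Theorem \ref{thm:maxrank}.

\begin{lemma}\label{lem:bundle}
Let $N\supseteq N_G(T)$ act on a connected rational sphere $F$. If $G\times_NF$ is orientable, then it is a rational sphere.
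\end{lemma}

\begin{proof}
The space $G/N$ has Euler characteristic one and no odd cohomology, so it is rationally acyclic. By hypothesis, the top cohomology of the fibers is the orientation system of $G/N$. By Poincar\'e duality, the cohomology of $G/N$ in this system is $\Q$, in the top degree. Now apply the Serre spectral sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maxrank}]
Suppose $n$ is odd. The weights of $T$ normal to the circle $M^T$ are constant along it, and hence are $W$-invariant. At a principal point they are the roots of $G$ that are not roots of $L=H^0$. So $N_G(T)$ normalizes $L$. The non-principal isotropy groups of $M^\flat$ normalize $H$, so they lie in $N=N_G(L)$. Therefore $M^\flat=G\times_NF$, where $F$ is a closed $1$-manifold on which $L$ acts trivially. It is finitely covered by $G/L\times S^1$.

Now suppose $n$ is even, and write $M^T=\{p,p'\}$. We claim that a root subgroup $SU(2)_\alpha$ fixing $p$ also fixes $p'$. It acts with cohomogeneity at most one on the fixed set $X$ of the torus $(\ker\alpha)^0$. The claim is clear if $X=\{p,p'\}$. Otherwise $X$ is connected, and $T_pX$ has dimension at most four and no zero weight. So $T_pX=\C^2$ and the principal isotropy group on $X$ is trivial. If $p'$ were not fixed, its orbit would be $\R P^2$, and $Pin(2)$ would act freely and transitively on a circle. This is impossible, and the claim follows. Thus $G_p$ and $G_{p'}$ have the same identity component $L$, which is normalized by $N_G(T)$.

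Pass from $M^\flat$ to its double cover if it has an exceptional orbit. We obtain a diagram $H\subseteq K_1,K_2$ in which $K_1=G_p$ and $K_2$ is another isotropy group of $M$ of maximal rank. Let $V$ be the slice at $p$. We may assume $T_H=(\ker\lambda)^0\subseteq T$ for a weight $\lambda$ of $V$. Each maximal torus lies in exactly one conjugate of $L$, so $K_2^0=uLu^{-1}$ for some $u\in Z_G(T_H)$. If $Z_G(T_H)\subseteq L$, then $K_2^0=L$ and the reduced cover is $G\times_LS(V\oplus\R)$.

Otherwise $\lambda$ is a root of a simple factor $G_1$, but not of $L$. Write $G=G_1\times G'$ and $L=L_1\times L'$. Then $L'$ acts trivially on $V$. The multiplicity of a line among the weights of $T_pM$ is half the dimension of the corresponding fixed set, so it is $W$-invariant. The roots of $L$ are also $W$-invariant, so the weight lines of $V$ are the whole orbit $W\lambda$. If $L_1$ is a torus, this forces $G_1=SU(2)$. If not, the roots of $L_1$ are those of the other length, and Lemma \ref{lem:triples} applies.

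Suppose $G_1\neq SU(2)$. Then $H^0=J_1\times L'$ with $(G_1,L_1,J_1)$ as in (d) or (e). The groups $L_1$ and $uL_1u^{-1}$ are the stabilizers of two $J_1$-fixed points of the sphere $G_1/L_1$. The fixed set of $J_1$ is $S^1$ or $S^2$, and the identity component of the centralizer of $J_1$ is transitive on it. So the reduced cover is again $G\times_LS(V\oplus\R)$.

Finally, suppose $G_1=SU(2)$. Then $K_i^0=C_i\times L'$ for circles $C_i\subseteq G_1$, and $G_1$ acts on the rational $4$-sphere $X=M^{T_H}$ with principal isotropy group $H\cap G_1$. If $K_i\cap G_1=C_i$, the corresponding orbit $S^2$ contains both $p$ and $p'$. The other non-principal orbit of $X$ is then exceptional, contrary to Lemma \ref{lem:orient}. So $K_i\cap G_1$ is the normalizer of $C_i$, and both groups $Z_i=H\cap C_i$ have index two in $H\cap G_1$. If $C_1=C_2$, or if the $Z_i$ are central, the reduced cover is $G\times_LS(V\oplus\R)$. Otherwise, since each $Z_i$ normalizes both circles, the $Z_i$ have order four and generate the quaternion group. This is the diagram of the linear action of $SU(2)$ on $S^4\subseteq\R^5$. The reduced cover is then $S^4\times G'/L'$, which has the stated form for the subgroup $G_1\times L'$.
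\end{proof}

\section{Limits on the group diagrams in Case (3)}\label{sec:weights}

In Sections \ref{sec:weights}--\ref{sec:even}, $M$ is a rational sphere with $M^T=\emptyset$, so $n$ is odd. By Borel's formula some isotropy group has corank one. Since $\dim G/H$ is even, $H$ has corank two. We label the diagram so that $\ell_-$ is odd.

For a rational subspace $Q\subseteq\ft^*$, let $S_Q\subseteq T$ be the subtorus annihilated by $Q$. Set
\[
M_Q=M^{S_Q},\qquad G_Q=Z_G(S_Q)/S_Q,\qquad W_Q=W(G_Q).
\]
Let $r(Q)$ be the number of root lines in $Q$, so that $\dim G_Q=\dim Q+2r(Q)$. The \emph{type} of $Q$ is the type of the root system it contains. A line $\lambda$ is a \emph{weight of $M$} if $M_\lambda\neq\emptyset$, and then its multiplicity is $m(\lambda)=(\dim M_\lambda+1)/2$. Let $\Omega$ be the set of weights, and let $m(Q)$ be the sum of the multiplicities of the weights in $Q$. Borel's formula gives
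\begin{equation}\label{eq:borel}
\dim M_Q=2m(Q)-1.
\end{equation}
In particular, $\Omega$ spans $\ft^*$.

Each non-empty $M_Q$ is connected. If $K$ has corank one, then $(G/K)^{T_K}=N_G(T_K)/N_K(T_K)$, and this is connected exactly when \eqref{W} holds. So \eqref{W} is necessary. Connectedness also shows that $\Omega$ consists of two distinct $W$-orbits $\Omega_\pm$ if $\ell_+$ is odd, and of one orbit if $\ell_+$ is even.

Call a plane $P$ \emph{principal} if $S_P$ is conjugate to $T_H$. The principal planes are all $W$-conjugate. By irreducibility, each contains the dual of the center of $\fg$.

\begin{lemma}\label{lem:planes}
\leavevmode
\begin{enumerate}
\item A weight has multiplicity $2$ if it is a root line, and $1$ otherwise.
\item $m(Q)\leq r(Q)+2$ for every $Q$.
\item If $P$ is principal, then $m(P)=r(P)+2$, and the weights in $P$ form exactly two $W_P$-orbits.
\item If a non-principal plane $Q$ contains a weight, then its weights form one $W_Q$-orbit and $G_Q$ is transitive on $M_Q$. The isotropy group has dimension $1$ or $3$, and accordingly $m(Q)=r(Q)+1$ or $m(Q)=r(Q)$.
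\end{enumerate}
\end{lemma}

\begin{proof}
The rank one group $G_\lambda$ is transitive on $M_\lambda$ with finite isotropy, which gives (1). The isotropy groups of $G_Q$ on $M_Q$ have rank at least $\dim Q-2$. Hence $\dim M_Q\leq 2r(Q)+3$, which gives (2).

In (3), $G_P$ acts on the rational sphere $M_P$ with cohomogeneity one and finite principal isotropy. By Lemma \ref{lem:orient}, both non-principal isotropy groups have rank one. Their maximal tori are not conjugate, because the sets $M_\lambda$ are connected. These tori correspond to the weights in $P$.

In (4), the connected set $M_Q$ is a single orbit with isotropy group of rank one. In both (3) and (4), the value of $m$ follows from \eqref{eq:borel}.
\end{proof}

\begin{lemma}\label{lem:types}
A principal plane either contains no root, or has type $A_1$ and contains a weight orthogonal to the root, or has type $A_1\times A_1$. No root in a plane of type $A_2$ is a weight.
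\end{lemma}

\begin{proof}
In types $A_2$, $B_2$ and $\Gtwo$, every orbit of lines has total multiplicity at least $3$, $4$ and $6$, respectively. Two orbits would exceed $r+2=5$, $6$ and $8$. In type $A_1$ we need total multiplicity $3$, and every orbit contributes $2$ except the line orthogonal to the root. Finally, the root lines of $A_2$ would contribute $6>r+2$.
\end{proof}

Let $K$ be an isotropy group with $T_K=S_\lambda$, and let $V$ be its slice. Lines in $\ft_K^*=\ft^*/\lambda$ correspond to planes $Q\supseteq\lambda$. Every root of $K^0$ is the restriction of a root of $G$.

\begin{lemma}\label{lem:K}
The weight lines of $V$ are the principal planes containing $\lambda$, and the stabilizer of the line $\lambda$ in $W$ permutes them transitively. A non-principal plane $Q\supseteq\lambda$ is a root line of $K^0$ if and only if $m(Q)=r(Q)$. In particular, for non-principal $Q$ the following hold.
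\begin{enumerate}
\item If $Q$ contains a root $\alpha\perp\lambda$, and no root line other than $\alpha$ and possibly $\lambda$, then $SU(2)_\alpha\subseteq K$.
\item If $Q$ has type $A_1\times A_1$, with roots $\alpha$ and $\beta$, and $\lambda$ is not a root line, then $K$ contains a diagonal three-dimensional subgroup of $SU(2)_\alpha SU(2)_\beta$. In this case $\lambda$ is proportional to $\alpha+\beta$ or to $\alpha-\beta$.
\item If $Q$ has type $A_1$ and its root is not orthogonal to $\lambda$, then $Q$ is not a root line of $K^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The torus $S_Q$ fixes a non-zero vector of $V$ if and only if $M_Q$ meets the principal orbits, because $M_Q$ is connected. The plane $Q$ is a root line of $K^0$ if and only if $Z_K(S_Q)/S_Q$ has dimension three. Now apply Lemma \ref{lem:planes}(4). In (1) and (2) we have $m(Q)=r(Q)$, and in (3) we have $m(Q)=2$ and $r(Q)=1$. In (2), the coroot of the resulting subgroup is orthogonal to $\lambda$ in $Q$, so it is not a multiple of $\alpha$ or $\beta$. Hence the subgroup is diagonal.
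\end{proof}

\begin{lemma}\label{lem:A1A1}
Let $P$ be principal of type $A_1\times A_1$.
\begin{enumerate}
\item If one singular isotropy group of $G_P$ on $M_P$ is three-dimensional and diagonal, then the other is three-dimensional.
\item If no weight in $P$ is a root line, then the action is in row 5.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), lift the action to $SU(2)^2$, with principal isotropy group $\Gamma$. The diagonal subgroup $\Delta$ acts transitively, hence freely, on $S^3$. So $\Gamma\cap\Delta$ is trivial. Since $\Gamma$ normalizes $\Delta$, and $\Delta$ has index two in its normalizer, $\Gamma$ has order at most two and is central. Suppose the other singular isotropy group is $C\Gamma$ with $C$ a circle. Then the fixed set $N(C)/C\Gamma$ of $C$ is disconnected, which is impossible.

For (2), let $\alpha$ and $\beta$ be the roots in $P$. Suppose first that they belong to the same simple factor. The roots of that factor not orthogonal to $\alpha$ span its Cartan algebra, so one of them, $\gamma$, is not orthogonal to $\beta$ either. Then $Q=\spn(\alpha,\beta,\gamma)$ has type $A_3$, $B_3$ or $C_3$, and $m(Q)\leq11$. The non-root lines in $P$ have the form $(a,-a,b,-b)$ in $A_3$ and $(a,b,b)$ in $B_3$ and $C_3$. Such a line has $12$ conjugates under $W_Q$ unless $|a|=|b|$. This leaves only one $W_P$-orbit of weights in $P$, a contradiction.

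So $\alpha$ and $\beta$ belong to different factors $G_1$ and $G_2$. The two $W_P$-orbits are represented by $\alpha+a\beta$ and $\alpha+b\beta$ with $|a|\neq|b|$. These are not $W$-conjugate, so $\ell_+$ is odd. For any $\alpha'\in W\alpha$, the plane spanned by $\alpha+a\beta$ and $\alpha'+b\beta$ is principal by Lemma \ref{lem:planes}(4). It therefore contains a root of $G_2$, which forces $\alpha'=\pm\alpha$. So $G_1=SU(2)$, and likewise $G_2=SU(2)$. Since $\Omega$ spans, $G=SU(2)^2$. The groups $(K^\pm)^0$ cannot both be diagonal copies of $SU(2)$, as their tori are not conjugate. By (1), both are circles.
\end{proof}

We write $\lambda_i$ for the component of $\lambda$ in the simple factor $G_i$. The \emph{support} of $\lambda$ is the set of factors with $\lambda_i\neq0$.

\begin{lemma}\label{lem:lists}
Let $\lambda$ be a weight with $\lambda_i\neq0$. Up to scaling and automorphisms of $G_i$, the following hold.
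\begin{enumerate}
\item If $\lambda=\lambda_i$ and $G_i$ has rank at least three, then $\lambda$ is one of: $x_1$ in a classical type; $x_1+x_2$ in $A_{k-1}$; $x_1+x_2+x_3$ in $A_5$, $B_4$ or $C_4$; $x_1+\dots+x_k$ in $B_k$, $C_k$ or $D_k$ with $k\leq6$; a minuscule weight of $E_6$ or $E_7$.
\item If $\lambda\neq\lambda_i$, $G_i$ has rank at least two, and $-\lambda_i\in W\lambda_i$, then $\lambda_i$ is one of: a root of $A_2$, $B_2$, $\Gtwo$ or $F_4$; $x_1$ in $B_k$, $C_k$ or $D_k$ with $k\geq3$; $x_1+x_2$ in $B_3$ or $C_3$; $x_1+\dots+x_k$ in $B_3$, $C_3$, $B_4$, $C_4$ or $D_6$; the minuscule weight of $E_7$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_i$ be the number of positive roots of $G_i$. In (1), Lemma \ref{lem:planes}(2) shows that $W\lambda$ spans at most $r_i+2$ lines, and Lemma \ref{lem:types} excludes roots lying in a plane of type $A_2$. In (2), the space $\ft_i^*+\R\lambda$ contains at most $r_i+1$ root lines. Distinct vectors $\mu_i\in W\lambda_i$ give distinct weights $\mu_i+(\lambda-\lambda_i)$ in this space. So $|W\lambda_i|\leq r_i+3$.

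The size of an orbit is the index of a parabolic subgroup, and the lists result from comparing these indices with the two bounds. We record some of the nearest failures. In (1), the vectors $(a,b,b)$ and $(a,b,0)$ of $B_3$ give $12>11$ lines, $(1,1,1,0)$ of $D_4$ gives $16>14$, $x_1+\dots+x_4$ of $A_7$ gives $35>30$, and $\sum x_i$ of $B_7$ and of $D_8$ give $64>51$ and $64>58$. In (2), a regular vector of $B_2$ gives $8>7$ vectors, $x_1+x_2+x_3$ of $A_5$ gives $20>18$, $x_1+x_2$ of $B_4$ gives $24>19$, and $\sum x_i$ of $B_5$ gives $32>28$.
\end{proof}

\section{Case (3) with $\ell_+$ odd}\label{sec:odd}

In this section we derive Table \ref{tab:odd}. Write $\Omega_\pm=W\lambda_\pm$. By Lemma \ref{lem:planes}, a line of $\Omega_-$ and a line of $\Omega_+$ always span a principal plane. The two $W_P$-orbits of weights in a principal plane $P$ are its intersections with $\Omega_-$ and $\Omega_+$.

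\subsection{$G$ has a circle factor, or one orbit is a single line}

\begin{proposition}
If $G$ is not semisimple, or if one of $\Omega_\pm$ is a single line, then the action is in one of rows 1--4.
\end{proposition}

\begin{proof}
The center of $G$ has dimension at most two. If it has dimension two, then all weights are central and $G=T^2$. After a finite cover, this is row 1.

Suppose the center is a circle, with dual line $z$. We claim that $z$ is a weight. If it is not, then each plane $\spn(\mu_-,\mu_+)$ with $\mu_\pm\in\Omega_\pm$ equals both $\spn(\mu_-,z)$ and $\spn(\mu_+,z)$. So $\Omega$ lies in one plane, which must be $\ft^*$ and have type $A_1$. Lemma \ref{lem:types} now shows that $z$ is a weight after all.

We may therefore assume that $G=G_1\times G_0$, where $G_1$ is semisimple, $G_0$ is $S^1$ or $SU(2)$, and $\Omega_+$ is the line $\ft_0^*$. Then $L_1=(K^+)^0$ is a subgroup of maximal rank of $G_1$. By Lemma \ref{lem:K}, the weight lines of $V_+$ are the projections of $\Omega_-$ to $\ft_1^*$, and every root of $G_1$ not on one of these lines is a root of $L_1$. If $L_1=G_1$, then $G_1$ is simple by Lemma \ref{lem:irred}. Otherwise Lemma \ref{lem:triples} applies. In both cases $(G_1,L_1,H^0)$ is a triple $(G_1,L_1,J_1)$ from Table \ref{tab:triples}.

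The slice $V_-$ has only one weight line. So $(K^-)^0=J_1\cdot C$, where $C$ is a connected group of rank one centralizing $J_1$. It projects non-trivially to $G_0$, since $\lambda_-\neq\lambda_+$. If $C\subseteq G_0$, we are in row 1. Otherwise $J_1$ has a centralizer of positive dimension in $G_1$, so the triple is one of (b)--(e).

If $C$ is a circle, we obtain rows 2 and 3. Triple (b) cannot occur with $G_0=SU(2)$, because the principal plane $\spn(x_1,y)$ would have type $A_1$ and no weight orthogonal to $y$. If $C$ is three-dimensional, it is diagonal. Then Lemma \ref{lem:A1A1}(1) shows that a weight line of $V_+$ is a root line of $L_1$. So the triple is (c), and we are in row 4.
\end{proof}

\subsection{$G$ is semisimple but not simple}

We now assume that $G$ is semisimple and that each of $\Omega_\pm$ contains at least two lines.

\begin{proposition}
If $\lambda_-$ and $\lambda_+$ have disjoint supports, then the action is in row 1.
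\end{proposition}

\begin{proof}
Write $G=G_1\times G_2$ with $\lambda_-\in\ft_1^*$ and $\lambda_+\in\ft_2^*$. The group $K^-$ contains the maximal torus of $G_2$. Hence $(K^-)^0=J\times L_2$, with $J\subseteq G_1$ and with $L_2\subseteq G_2$ of maximal rank. By Lemma \ref{lem:K}, the weight lines of $V_-$ are the lines of $\Omega_+$, so $J$ acts trivially on $V_-$. Moreover, every root of $G_2$ outside $\Omega_+$ is a root of $L_2$. By Lemmas \ref{lem:irred} and \ref{lem:triples}, $H^0=J\times J_2$ for a triple $(G_2,L_2,J_2)$ from Table \ref{tab:triples}. The same argument applied to $K^+$ shows that $J=J_1$ for a triple $(G_1,L_1,J_1)$.
\end{proof}

\begin{proposition}\label{prop:overlap}
Suppose the supports of $\lambda_\pm$ meet and the action is not in row 5. Then $|\langle\lambda_-,w\lambda_+\rangle|$ does not depend on $w\in W$, and $G$ is simple.
\end{proposition}

\begin{proof}
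By Lemmas \ref{lem:types} and \ref{lem:A1A1}(2), one of the two orbits of weights in a principal plane is a single line. So $W$ is transitive on $\Omega_-\times\Omega_+$, which proves the first claim. Each factor common to the two supports contributes an independent non-constant summand to $\langle\lambda_-,w\lambda_+\rangle$. Two such summands would produce at least three values. Hence there is exactly one common factor $G_0$.

Suppose that some factor $G_1$ lies in the support of $\lambda_+$ but not in that of $\lambda_-$. We reach a contradiction in three steps.

First, no plane $\spn(\lambda_-,\alpha)$, with $\alpha$ a root of $G_1$, is principal. Otherwise some $\mu\in W\lambda_+$ equals $a\lambda_-+b\alpha$ with $a\neq0$. Then $\lambda_-$ is supported on $G_0$ alone and is parallel to the $G_0$-component of $\mu$. By the first claim, it is parallel to all conjugates of that component. So $G_0=SU(2)$ and $\Omega_-$ is a single line, contrary to assumption. Lemma \ref{lem:K}(1) now gives $G_1\subseteq K^-$, and Lemma \ref{lem:irred} shows that $G_1$ is transitive on $S(V_-)$.

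Second, the plane $P=\spn(\lambda_-,\lambda_+)$ contains only one line of $\Omega_+$. Otherwise $P=\spn(\lambda_+,\gamma)$ for a root $\gamma$ not orthogonal to $\lambda_+$. By the first step, $\gamma$ is not a root of $G_1$. Since $\lambda_-$ has no $G_1$-component, it is parallel to $\gamma$. By Lemma \ref{lem:types}, $P$ then has type $A_1\times A_1$. Its second root must belong to $G_1$, contradicting the first step.

Third, it follows that the weight lines of $V_-$ correspond bijectively to $\Omega_+$. So $W(G_1)$ is transitive on $\Omega_+$. This forces $G_0=SU(2)$ and $\lambda_+=y+\nu_+$, where $\nu_+\in\ft_1^*$ is conjugate to $-\nu_+$. Since $\Omega_-$ is not a single line, the support of $\lambda_-$ contains a further factor $G_2$. By symmetry, $\lambda_-=y+\nu_-$, where $\nu_-\in\ft_2^*$ is conjugate to $-\nu_-$, and $G_2$ is transitive on $S(V_+)$. The weight lines of $V_+$ are the restrictions of the $y+w\nu_-$. So a torus commuting with $G_2$ acts non-trivially on $V_+$, and the image of $(K^+)^0$ is $Sp(k)U(1)$ or $Sp(k)Sp(1)$ with $G_2=Sp(k)$. In particular, $\nu_-$ is a multiple of a root. The plane $\spn(y,\nu_-)$ contains no line of $\Omega_+$, so by Lemma \ref{lem:K}(2), $(K^-)^0$ projects onto $G_0$. As $G_1$ is transitive on $S(V_-)$, this contradicts Lemma \ref{lem:irred}.

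Thus both supports equal $\{G_0\}$, and $G=G_0$.
\end{proof}

\subsection{$G$ is simple}

\begin{proposition}
If $G$ is simple and $\ell_+$ is odd, then the action is in one of rows 6--9.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:types}, $G$ has rank at least three. Consider the pairs of distinct orbits in Lemma \ref{lem:lists}(1) for which $|\langle\lambda_-,w\lambda_+\rangle|$ is constant. Up to automorphisms, these are $(x_1,x_1+x_2)$ in $A_3$, $(x_1,x_1+x_2+x_3)$ in $A_5$, and $(x_1,\sum x_i)$ in $B_k$, $C_k$ or $D_k$.

In $B_k$ and $C_k$ with $k\geq4$, the principal plane has type $A_1$ and contains no weight orthogonal to its root $x_1$. This contradicts Lemma \ref{lem:types}. In $A_5$, $D_5$ and $D_6$ the principal plane has no roots, so $V_-$ has $f=|\Omega_+|$ weight lines. Then $(f,\rho)$ is $(10,4)$, $(16,4)$ or $(16,5)$, contradicting \eqref{eq:f}.

For $G=Spin(8)$ and $\lambda_-=x_1$, parts (1) and (2) of Lemma \ref{lem:K} show that $(K^-)^0$ contains $Spin(6)$ and has root lines $x_2,x_3,x_4$. So it is $Spin(7)$, and $H^0=\Gtwo$. Triality gives the same for $K^+$. This is row 7.

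It remains to treat $Spin(6)=SU(4)$, $Spin(7)$ and $Sp(3)$, with weights $x_1+x_2+x_3$ and $x_3$. For the first weight, Lemma \ref{lem:K}(1) shows that the isotropy group contains $SU(3)$. It has rank two, and $\Gtwo$ is not transitive on an odd-dimensional sphere, so its identity component is $SU(3)$. Hence $H^0=SU(2)$, with coroot conjugate to $(1,-1,0)$.

Let $K$ belong to the weight $x_3$. Its slice has the two weight lines $x_1\pm x_2$. The planes $\spn(x_3,x_i)$, $i=1,2$, are not principal and satisfy $m=r$. So $x_1$ and $x_2$ are root lines of $K^0$. Therefore $K^0$ acts on its slice either as $SO(4)$, or as $Sp(2)$ with short roots $\pm x_i$ and long roots $\pm x_1\pm x_2$.

In $Spin(6)$ and $Spin(7)$, the first possibility would give $H^0$ the coroot $(2,\pm2,0)$. So the second holds, and we obtain rows 6 and 8. In $Sp(3)$, a group of the second kind would act on $\C^6$ as $\C^5\oplus\C$, which is not symplectic. For the same reason, a group of the first kind has roots $\pm2x_i$, and so is $Sp(1)^2$. This is row 9.
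\end{proof}

\section{Case (3) with $\ell_+$ even}\label{sec:even}

In this section we derive Table \ref{tab:even}. Now $\Omega=W\lambda$ is a single orbit, and we write $K=K^-$ and $V=V_-$.

\begin{lemma}\label{lem:rootless}
A principal plane contains no root.
\end{lemma}

\begin{proof}
Let $\lambda$ and $\mu$ represent the two $W_P$-orbits of weights in $P$, and choose $w\in W$ with $w\mu=\lambda$. Both $P$ and $wP$ are principal planes through $\lambda$. By Lemma \ref{lem:K}, we may assume $wP=P$. This rules out type $A_1$, since $w$ preserves the line orthogonal to the root. In type $A_1\times A_1$, Lemma \ref{lem:A1A1}(2) shows that $\lambda$ and $\mu$ are both root lines. Then $G$ is simple of rank at least three, and by Lemmas \ref{lem:types} and \ref{lem:lists}(1), $\lambda=x_1$ in type $B_k$ or $C_k$. But two conjugates of $x_1$ span a plane of type $B_2$.
\end{proof}

Call a weight $\mu\neq\lambda$ \emph{far} if $\spn(\lambda,\mu)$ contains no root. By Lemmas \ref{lem:planes}, \ref{lem:K} and \ref{lem:rootless}, the far weights correspond bijectively to the $f\geq1$ weight lines of $V$, and the stabilizer of the line $\lambda$ permutes them transitively. We also have the following special case of Lemma \ref{lem:planes}(2):
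\begin{equation}\label{eq:three}
\text{a subspace without roots contains at most two weights.}
\end{equation}

\begin{lemma}\label{lem:adjacent}
Suppose $G$ is not simple. A vector $\mu\in W\lambda$ other than $\pm\lambda$ is far unless $\mu=\pm s_\alpha\lambda$ for a root $\alpha$. The semisimple part of $K^0$ is generated by the groups $SU(2)_\alpha$ with $\alpha\perp\lambda$, together with a diagonal subgroup if $\lambda$ has exactly two components and both are multiples of roots.
\end{lemma}

\begin{proof}
Suppose $a\lambda+b\mu$ is a root $\alpha$. In some other simple factor, or in the center, $\lambda$ and $\mu$ have non-zero components of equal length. So $|a|=|b|$, and $\mu=\pm s_\alpha\lambda$. A plane through $\lambda$ contains two root lines only if $\lambda$ has exactly two components, which lie on those lines. The second statement now follows from Lemma \ref{lem:K}.
\end{proof}

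In each row obtained below, the group $K^0$ and the far weights determine $V$ from the list of transitive actions, and hence determine $H^0$.

\subsection{$G$ is simple}

\begin{proposition}
If $G$ is simple, then the action is in row 21 or 22.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:rootless}, the rank is at least three. The orbits in Lemma \ref{lem:lists}(1) which have far weights are: $x_1+x_2$ in $A_{k-1}$ for $k\geq5$; $x_1+x_2+x_3$ in $B_4$ and $C_4$; $\sum x_i$ in $B_6$, $C_6$ and $D_5$; and the minuscule orbit of $E_6$. In each other orbit, any two lines have representatives differing by a multiple of a root.

In $A_{k-1}$ with $k\geq6$, the weights $x_1+x_2$, $x_3+x_4$, $x_5+x_6$ violate \eqref{eq:three}. For $B_4$ and $C_4$ we have $(f,\rho)=(6,3)$, and for $B_6$, $C_6$ and $E_6$ we have $(f,\rho)=(10,5)$. These violate \eqref{eq:f}. This leaves $A_4$ and $D_5$, with $f=3$ and $f=5$. In both, $\lambda$ lies in no plane spanned by two roots, so by Lemma \ref{lem:K} the roots of $K^0$ are those orthogonal to $\lambda$.
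\end{proof}

\subsection{$G$ has a circle factor}

\begin{proposition}
If $G$ is not semisimple, then the action is in one of rows 10--13.
\end{proposition}

\begin{proof}
Since one orbit spans $\ft^*$, the center is a circle, and $\lambda=\nu+az$ with $\nu$ in the semisimple part. Every principal plane contains $z$. So the only far weight is $-\nu+az$. Thus $-\nu\in W\nu$, the vector $\nu$ is not a multiple of a root, and every element of $W\nu$ other than $\pm\nu$ has the form $s_\alpha\nu$.

If $\nu$ has at least two components, then changing any two of them must produce $-\nu$. So the semisimple part is $SU(2)^2$, which is row 11. If $\nu$ has one component, Lemma \ref{lem:lists}(2) leaves only $x_1$ in $D_k$ and $x_1+x_2+x_3$ in $B_3$ and $C_3$. These are rows 10, 12 and 13.
\end{proof}

\subsection{$G$ is semisimple but not simple}

Let $G=G_1\times\dots\times G_p$ with $p\geq2$. Write $\lambda=(\lambda_1,\dots,\lambda_p)$, where all $\lambda_i\neq0$, and let $\Lambda_i=W\lambda_i$. For $\mu\in W\lambda$, let $c(\mu)$ be the vector whose $i$th entry is the cosine of the angle between $\lambda_i$ and $\mu_i$. By transitivity on the far weights, all far $\mu$ have the same $c(\mu)$ up to sign. If $-\lambda\notin W\lambda$, they have exactly the same $c(\mu)$.

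\begin{proposition}
If $-\lambda\notin W\lambda$, then the action is in row 14.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:adjacent}, any $\mu$ that differs from $\lambda$ in two components is far. Since $c(\mu)$ is constant, we must have $p=2$, and no $\mu$ that differs from $\lambda$ in just one component is far. So any two elements of $\Lambda_i$ are exchanged by a reflection, and all pairs make the same angle. Hence $\Lambda_i$ is a regular simplex, $G_i=SU(k_i)$, and $\lambda=x_1+ay_1$. If both $k_i\geq3$, the weights $x_i+ay_i$, $i=1,2,3$, violate \eqref{eq:three}. The $k_i$ are not both $2$, because $-\lambda\notin W\lambda$.
\end{proof}

We now assume $-\lambda\in W\lambda$, so that $\Lambda_i=-\Lambda_i$ for every $i$.

\begin{proposition}
If $p\geq3$, then the action is in row 17 or 18.
\end{proposition}

\begin{proof}
Suppose $p\geq4$. Changing the signs of components $1,2$, or of components $1,3$, gives two far vectors whose values of $c$ differ even up to sign. So $p=3$. If all three factors are $SU(2)$, there are no far weights. Hence we may assume that $G_1$ has rank at least two.

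For each $\mu_1\in\Lambda_1\setminus\{\pm\lambda_1\}$, both vectors $(\pm\mu_1,\lambda_2,-\lambda_3)$ are far. Comparing them shows that $\mu_1\perp\lambda_1$. So every far vector has $c=\pm(0,1,-1)$. This rules out the same construction in $G_2$ or $G_3$, so $G_2=G_3=SU(2)$. It also shows that $(-\lambda_1,\lambda_2,\lambda_3)$ is not far, so $\lambda_1$ is a multiple of a root. Its conjugates span mutually orthogonal lines, so $\lambda_1=x_1$ in $B_k$ or $C_k$ with $k\geq2$.

By Lemma \ref{lem:adjacent}, $K^0$ is $Spin(2k-1)\cdot T^2$ or $Sp(k-1)\cdot T^2$. The weight lines of $V$ are $\pm x_i+u$ for $i\geq2$, where $u$ is the restriction of $\lambda_2-\lambda_3$ and is non-zero. So $K^0$ acts as $Sp(k-1)U(1)$, with the $x_i$ along its long roots. This allows $C_k$ for all $k$, which is row 17, and $B_k$ only for $k=2$, which is row 18.
\end{proof}

\begin{proposition}
If $p=2$ and both factors have rank at least two, then the action is in row 16.
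\end{proposition}

\begin{proof}
Every $(\mu_1,\mu_2)$ with $\mu_i\neq\pm\lambda_i$ for $i=1,2$ is far. Comparing values of $c$ shows that no other vector is far. Applying this to $(\mu_1,\lambda_2)$ and $(\lambda_1,\mu_2)$, we see that every element of $\Lambda_i\setminus\{\pm\lambda_i\}$ has the form $s_\alpha\lambda_i$. So $|\Lambda_i|\leq r_i+2<2r_i\leq|W(G_i)|$, and some root of $G_i$ is orthogonal to $\lambda_i$.

Thus $K^0$ has a simple factor $A_i\subseteq G_i$ for each $i$, and both act non-trivially on $V$. So $K^0$ acts as $Sp(k)Sp(1)$ for some $k\geq1$, and the normal subgroup complementary to $A_1A_2$ acts trivially. The vector $u=\lambda_1/|\lambda_1|^2-\lambda_2/|\lambda_2|^2$ lies in $\ft_K$ and is orthogonal to the tori of $A_1$ and $A_2$. So all far weights vanish on $u$. Evaluating $(\pm\mu_1,\mu_2)$ on $u$ gives $\mu_i\perp\lambda_i$ for both $i$.

Hence $\lambda_1=x_1$ and $\lambda_2=y_1$ up to scale, in factors of type $B$, $C$ or $D$. The weight lines of $V$ are the $x_i\pm y_j$ with $i,j\geq2$. Compare these with the weights of $Sp(k)Sp(1)$, using Lemma \ref{lem:adjacent}. We find that one factor, say $G_2$, has type $B_2$, and that $G_1$ has type $B_2$ or $C_k$. In particular, both $\lambda_i$ are multiples of roots.

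The diagonal subgroup of $K^0$ given by Lemma \ref{lem:K}(2) normalizes $A_i$. So $SU(2)_{\lambda_i}$ normalizes $A_i$. Its torus centralizes $A_i$, and hence so does the whole group. In type $B_2$, two orthogonal root subgroups commute only if the roots are long. So both $\lambda_i$ lie along long roots of symplectic groups, and Lemma \ref{lem:K}(2) gives $\lambda=x_1+y_1$.
\end{proof}

\begin{proposition}
If $p=2$ and $G_2=SU(2)$, then the action is in row 15, 19 or 20.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:rootless}, $G_1$ has rank at least two. The far weights correspond to the elements of $\Lambda_1\setminus\{\pm\lambda_1\}$ that are not of the form $s_\alpha\lambda_1$. In Lemma \ref{lem:lists}(2), such elements exist only in the following cases.
\[
\begin{array}{c|cccccc}
G_1 & A_2 & B_3,C_3 & F_4 & B_4,C_4 & D_6 & E_7\\
\lambda_1 & \text{root} & x_1+x_2 & \text{root} & \sum x_i & \sum x_i & \text{minuscule}\\ \hline
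f & 2&4&8&4&15&27
\end{array}
\]
The last two violate \eqref{eq:f}, since $\rho=6$ and $\rho=7$. In the first three, $K^0$ projects onto $G_2$ by Lemma \ref{lem:K}(2), so $f\leq2$ by Lemma \ref{lem:irred}. This leaves $A_2$, where Lemma \ref{lem:K}(2) also fixes the slope, and $B_4$ and $C_4$.
\end{proof}

\subsection{The values of $\ell_+$}

\begin{proposition}
The number $\ell_+$ is one of those in the last column of Table \ref{tab:even}.
\end{proposition}

\begin{proof}
Suppose $\ell_+=2q>0$, and let $P=\spn(\lambda,\mu)$ be the annihilator of $T_H$. The $q$ non-zero weight lines of $V_+$ are root lines of $(K^+)^0$, and $W(H)$ permutes them transitively. The corresponding reflections act by $-1$ on the line $V_+^{T_H}$. So they reverse the interval $M_P/G_P$, and therefore exchange $\lambda$ and $\mu$. By \eqref{W}, $W(H)$ consists of all elements of $N_G(T_H)/Z_G(T_H)$ that preserve $\lambda$. Thus $q$ is the size of a conjugacy class, under this subgroup, of reflections of $\ft_H$ that exchange $\lambda$ and $\mu$.

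These sizes are read off from the stabilizer of $P$ in $W$. They are $k-1$ in row 10; $3$ in rows 12, 13 and 22; $2$ in rows 16 and 21; $1$ and $3$ in rows 19 and 20; and $1$ in the other rows. In rows 13 and 20, $q=3$ would require $\Gtwo\subseteq K^+$. But $\Gtwo$ has no non-trivial homomorphism to $Sp(4)$.
\end{proof}

\section{The converse in Case (3)}\label{sec:converse}

\subsection{Sufficiency}

We no longer assume that $M$ is a rational sphere. The weights and their multiplicities are defined as in Section \ref{sec:weights}. When $M^T=\emptyset$, we still have $m(\lambda)=1+r(\lambda)$.

\begin{proposition}\label{prop:criterion}
Suppose $M^n$ is orientable, $H$ has corank two, and $\ell_-$ is odd. Suppose also that $M_\lambda$ is connected for each weight $\lambda$, and that $n+1=2\sum_{\lambda\in\Omega}m(\lambda)$. Then $M$ is a rational sphere.
\end{proposition}

\begin{proof}
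Let $d$ be the rank of $G$, let $R=H^*(BT)$, and let $A=H_T^*(M)=R\otimes_{H^*(BG)}H_G^*(M)$. By Theorem \ref{thm:GM}, $A$ is Cohen--Macaulay of dimension $d-1$ and is concentrated in even degrees. Set $e=\prod_\lambda\lambda^{m(\lambda)}\in R$, an element of degree $n+1$.

Each $M_\lambda$ is a single orbit of $Z=Z_G(S_\lambda)$, and the identity component of its isotropy group is the central torus $S_\lambda$. Therefore
\[
H_T^*(M_\lambda)=R\otimes_{H^*(BZ)}H^*(BS_\lambda)=R/(\lambda^{m(\lambda)}).
\]
By the localization theorem, $A$ agrees with this ring at the prime $(\lambda)$, and $A$ vanishes at all other primes of height one. Since $A$ has no embedded primes, we obtain an injection $R/(e)\to A$. Its cokernel $C$ has dimension at most $d-2$. Both $R/(e)$ and $A$ have depth $d-1$, so either $C=0$ or $C$ has depth at least $d-2$. Thus either $C=0$ or $\dim C=d-2$.

The module $A$ has projective dimension one. So the Eilenberg--Moore spectral sequence collapses, and identifies the even and odd cohomology of $M$ with $\mathrm{Tor}^R_0(A,\Q)$ and $\mathrm{Tor}^R_1(A,\Q)$, the latter shifted down by one degree. Let $b_i$ be the Betti numbers of $M$, and let $P_A(t)$ be the Hilbert series of $A$. By Poincar\'e duality,
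\[
(1-t^2)^dP_A(t)=\sum_{i\text{ even}}b_it^i-\sum_{i\text{ odd}}b_it^{i+1}=\sum_{i\text{ even}}b_i\,(t^i-t^{n+1-i}).
\]
The corresponding polynomial for $R/(e)$ is $1-t^{n+1}$. Hence $h(t)=(1-t^2)^dP_C(t)$ satisfies $h(t)=-t^{n+1}h(1/t)$. A non-zero polynomial with this symmetry vanishes to odd order at $t=1$. But if $\dim C=d-2$, the order is exactly two. So $C=0$ and $A=R/(e)$, and $M$ has total Betti number two.
\end{proof}

Now suppose $M$ is orientable and satisfies condition (3) of Theorem \ref{thm:main}. In Table \ref{tab:odd}, the lines $\lambda_\pm$ are not conjugate. So in both tables, \eqref{W} says that each $M_\lambda$ is connected. It remains to count weights.

For each triple in Table \ref{tab:triples}, the orbit of the line $\nu_i$ has total multiplicity $(\dim G_i/J_i+1)/2$. The same is true of $\Omega_-$ in rows 2--4. This verifies the count in rows 1--4. In rows 5--9 the total multiplicities are $2+2$, $4+3$, $4+4$, $6+4$ and $6+4$. In rows 10--22 no weight is a root line, and the numbers of weights are
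\[
2k,\ 4,\ 8,\ 8,\ 2k,\ 6,\ 4k,\ 4k,\ 8,\ 16,\ 16,\ 10,\ 16.
\]
In every case the total is $(n+1)/2$, where $n=\dim G/H+1$. So $M$ is a rational sphere by Proposition \ref{prop:criterion}.

\subsection{Examples}

We finish the proof of Theorem \ref{thm:main} by realizing every row.

The simply connected examples of \cite{DeVito} account for fourteen rows. Linear actions give row 1, row 2 with triples (b) and (c), and rows 4, 6, 7, 14, 16, 21 and 22. The Brieskorn varieties $B^{4k+1}_d$ with $d$ odd give row 2 with triples (d) and (e), and the varieties $B_d^{4k-1}$ give rows 10--12. The $7$-manifolds give row 5, and $\Gtwo/SU(2)_3$ gives row 15.

Lemma \ref{lem:bundle} gives the following examples.
\begin{itemize}
\item For row 1 with any two triples, take $G\times_{N_1\times N_2}S(V_1\oplus V_2)$. Here $N_i$ is the normalizer of $L_i$ in $G_i$. The module $V_i$ is the transitive module if $L_i=G_i$, and is $\fg_i/\mathfrak{l}_i$ otherwise.
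\item For row 3, take $SU(2)\times_{Pin(2)}F$. One choice is $F=S(\HH^k\oplus\C)$, with $Pin(2)$ acting on $\HH^k$ from the right and on $\C$ through $O(2)$. The other is $F=B_d^{4k+1}$ with $d$ odd, where the circle acts as usual and $j$ acts by complex conjugation. In both cases $j$ reverses the orientation of $F$.
\item For row 8, take $Spin(7)\times_NS(\R^6\oplus\R^8)$. Here $N$ is the normalizer of $Spin(6)$, $\R^6$ is the isotropy representation, and $\R^8$ is the spin representation.
\end{itemize}

For the remaining rows we write down diagrams and apply the sufficiency just proved.

\emph{Row 9.} Let $J=SU(2)\subseteq SU(3)\subseteq Sp(3)$ be the standard subgroups. Let $\varepsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\tau=j\diag(\varepsilon,1)$. Then $\tau$ centralizes $J$ and induces an outer automorphism of $SU(3)$, and $\tau^2=\diag(1,1,-1)$. The centralizer of $J$ in $Sp(2)$ is a copy of $O(2)$, in which $j\varepsilon$ is a reflection. So $\HH^2$ is the orthogonal sum of two $J$-invariant quaternionic lines that are exchanged by $\tau$. Let $Sp(1)^2\subseteq Sp(2)$ preserve these lines, and set
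\[
H=J\times\langle\tau\rangle,\qquad K^-=Sp(1)^2\cdot\langle\tau\rangle,\qquad K^+=SU(3)\cdot\langle\tau\rangle.
\]
Both $H\cap(K^\pm)^0$ equal $J$, so $(\ell_-,\ell_+)=(3,5)$. Orientability and \eqref{W} hold, so $M$ is a rational $19$-sphere, with $\pi_1(M)\cong H/H^0\cong\Z/4$. Its universal cover has connected isotropy groups and violates \eqref{W}. This is the example mentioned in the introduction.

\emph{Row 13.} Take $H=SU(3)\cdot\{\pm I\}\subseteq Sp(3)$, $K^+=H\cdot\langle jI\rangle$ and $K^-=H\cdot S_\lambda$, for any $a$. Complex conjugation reverses the orientation of $\mathfrak{su}(3)$, so $M$ is orientable. Condition \eqref{W} holds because the stabilizer of $\lambda$ is $W(SU(3))$.

\emph{Rows 17--20.} In each case we specify $K^+$, a subgroup $H$ of index two, and a subgroup $A$ of the first factor of $G$ that is normalized by $H$. We then set $K^-=H\cdot A$. Let $\Pi=Pin(2)\times Pin(2)$, and let $\Pi_0$ be the subgroup generated by $S^1\times S^1$ and $(j,j)$. For odd $a$, let $\varphi_a$ be the endomorphism of $Pin(2)$ that fixes $j$ and raises elements of $S^1$ to the power $a$.
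\begin{itemize}
\item In row 17, let $a$ be odd and $b\neq0$ even, and let $s\in Sp(2)$ be the matrix exchanging the two coordinates. Define $\psi\colon\Pi\to Sp(2)$ by $\psi(v,w)=\diag(v^aw^b,v^aw^{-b})$ for $v,w\in S^1$, $\psi(j,1)=js$ and $\psi(1,j)=s$. Let $K^+$ consist of the pairs $(\diag(\psi(\pi),B),\pi)$ with $\pi\in\Pi$ and $B\in Sp(k-2)$. Let $H$ be given by $\pi\in\Pi_0$, and let $A=Sp(k-1)$ be the lower right block.
\item In row 18, let $a$ and $b$ be odd. Let $K^+$ be the graph of $\diag(\varphi_a,\varphi_b)\colon\Pi\to Sp(2)$, let $H$ be the graph over $\Pi_0$, and let $A=SU(2)\subseteq U(2)$.
\item In row 19 we work in $SO(9)\times SU(2)$, with $\R^9=\C\oplus\C^3\oplus\R$. Define $\delta\colon Pin(2)\to SO(9)$ by letting the circle act on $\C$ with weight $2a$, for a non-zero integer $a$, and letting $j$ act by conjugation on $\C$ and by $-1$ on $\R$. Let $\iota$ act by conjugation on $\C^3$ and by $-1$ on $\R$. In row 20, let $a$ be odd, $\delta=\diag(\varphi_a,1,1,1)$ and $\iota=\diag(1,j,j,j)$. In both rows, $K^+$ is generated by $SU(3)$, $\iota$ and the graph of $\delta$. The subgroup $H$ is generated by $SU(3)$, $\iota^2$, the graph of $\delta|_{S^1}$ and $(\iota\delta(j),j)$. Finally, $A=SU(4)$.
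\end{itemize}
The group $H\cap A$ is $Sp(k-2)$, $\{1\}$ or $SU(3)$, respectively; in row 20 this uses $\det\iota^2=-1$. So $K^-/H=A/(H\cap A)$ is a sphere. The elements of $K^+$ that preserve the orientation of $\fh$ are exactly those of $H$. The group $W(A)$ is the stabilizer of the vector $\lambda$, and $H$ contains an element acting as $-1$ on $\ft$, so \eqref{W} holds. Thus each of these diagrams defines a rational sphere, and each of rows 17--20 contains infinitely many inequivalent actions. \qed

\end{document}
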